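\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}{Definition}[section]

\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\mathrm{OPT}}

\begin{document}

\title{Descending Procurement Auctions with Complements and Private Costs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study descending procurement auctions for a buyer whose valuation mixes substitutes and complements arbitrarily. Gkatzelis, McAfee, and Paes Leme showed that best and final offers make such auctions efficient when the sellers know one another's costs, and they asked how much of this knowledge is needed. We show that approximate efficiency needs none of it, provided that the costs are independent and the buyer knows their distributions $F_i$. We use a clock auction in which the buyer decides when an offer is final, so truthful behavior is obviously dominant. Our main result holds for every valuation, every number $n$ of sellers, and every $\eps\in(0,1]$: the expected welfare of the auction is at least the optimal expected welfare of a market whose costs are drawn from $F_i^{1+\eps}$ and multiplied by $O(\eps^{-1}\log(2/\eps))$. From this we obtain an $O(\log n\log\log n)$ approximation to the optimal social cost when the costs have monotone hazard rates, and the same guarantee for arbitrary distributions when each seller is given one competitor. Without either assumption, we determine the best ratio of any descending clock auction up to a logarithmic factor: it lies between $\Omega(\sqrt{n/\log n})$ and $O(\sqrt{n\log n})$. The same two bounds hold for the buyer's total outlay. For correlated costs, or without a prior, the best ratio for social cost is $\Theta(n)$.
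\end{abstract}

\section{Introduction}

A manufacturer sourcing parts, a carrier leasing a route through a network, and a regulator clearing a band of spectrum all buy from many sellers at once. Some of the goods on offer can replace each other, while others are useless unless they are bought together. A common way to buy is to start from high prices and lower them, letting sellers leave when the price no longer covers their cost. The theory behind this format, which goes back to Kelso and Crawford~\cite{KC82}, relies on the goods being substitutes. With complements, a seller who looked dispensable and was priced out may turn out to be exactly the one that the buyer needed.

Gkatzelis, McAfee, and Paes Leme~\cite{GMP25} proposed a remedy. They let a seller make a ``best and final offer'' (BAFO), which freezes the seller's price without removing them from the auction, and they proved that every subgame perfect equilibrium is then efficient for every monotone valuation. Their sellers, however, know one another's costs exactly. Their paper ends with two questions. What must the sellers know for the outcome to be approximately efficient? And how should the buyer choose the auction in order to keep the cost low?

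We address both questions in the standard model of independent private costs. Our approach is to hand the decision to freeze to the buyer. The result is a deferred-acceptance clock auction~\cite{MS20}, the format used in the US spectrum incentive auction, and a seller only ever has to compare a price with their own cost. The difficulty moves to the buyer, who can learn about a seller only by risking that seller's departure. We show that a single rule manages this risk for all valuations, and that the guarantees it leads to are nearly the best that the format permits.

\subsection{Our Results}

There are $n$ sellers, and the buyer has an arbitrary monotone valuation $v$. The cost $c_i$ of seller $i$ is drawn independently according to a distribution function $F_i$ that the buyer knows. The sellers need to know neither these distributions nor $v$.

\paragraph{A guarantee that does not depend on the number of sellers.}
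Fix $\eps\in(0,1]$ and let $\alpha=1+\frac{3}{\eps}\ln\frac{5}{\eps}$. Theorem~\ref{thm:main} gives a deterministic descending clock auction whose set of winners $W$ satisfies
\[
\E\Big[v(W)-\sum_{i\in W}c_i\Big]\;\ge\;\E\Big[\max_{T}\Big(v(T)-\alpha\sum_{i\in T}\hat c_i\Big)\Big],
\]
where the $\hat c_i$ are independent with distribution functions $F_i^{1+\eps}$. Each of these distributions has the same support as $F_i$ and is within total variation distance $\eps$ of it. The valuation is not discounted. For $\eps=1$, the auction does at least as well as an omniscient planner would if each cost were six times the larger of two independent draws. The dependence of $\alpha$ on $\eps$ is optimal up to the logarithm.

\paragraph{Approximating the social cost.}
We next compare the auction with the optimum for the true costs. The \emph{social cost} of an outcome is the cost of the winners plus the value that the buyer forgoes. When the buyer must acquire a feasible set, it is simply the cost of that set. We prove the following bounds on the best approximation ratio of a descending clock auction, all for arbitrary monotone valuations.
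\begin{center}
\begin{tabular}{lll}
\hline
Costs & Ratio & \\
\hline
Correlated, or no prior & $\Theta(n)$ & Theorem~\ref{thm:priorfree}\\
Independent & $O(\sqrt{n\log n})$ & Theorem~\ref{thm:sqrt}\\
Independent, even uniform on $\{0,1\}$ & $\Omega(\sqrt{n/\log n})$ & Theorem~\ref{thm:lower}\\
Independent positive integers, monotone hazard rates & $O(\log n\log\log n)$ & Theorem~\ref{thm:spread}\\
Independent, one competitor added per seller & $O(\log n\log\log n)$ & Theorem~\ref{thm:spread}\\
\hline
\end{tabular}
\end{center}
The lower bounds hold for randomized auctions with unlimited computation. The upper bounds come from explicit deterministic rules, which we do not claim can be evaluated in polynomial time.

\paragraph{The cost to the buyer.}
Running our auctions on virtual costs gives the corresponding guarantees for the buyer, measured against the best Bayesian incentive compatible mechanism (Theorem~\ref{thm:cost}). In this version the buyer ends by taking a favorite set of remaining sellers at the final prices, and therefore never pays more than the purchase is worth.

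\subsection{Related Work}

Milgrom and Segal~\cite{MS20} introduced deferred-acceptance clock auctions for procurement, and Li~\cite{Li17} formalized the sense in which they are obviously strategyproof. Their approximation theory was developed mostly for the opposite problem of \emph{selling} under a downward-closed constraint~\cite{DGR17,CGS22,FGGS22}. Afshinmehr et al.~\cite{AAA26} recently showed that the best ratio for that problem is $\Theta(\log n/\log\log n)$, for randomized prior-free auctions and for correlated or independent priors alike. Translated to procurement, such results approximate the total savings, which gives no multiplicative guarantee on the cost incurred. Our bounds show that cost minimization behaves differently: the ratio is polynomial, and independence changes its exponent. Like the lower bound of~\cite{AAA26}, ours use random set systems to exploit the fact that testing a bidder may remove them.

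The guarantees for descending clock auctions that we know of require structure. Examples are gross substitutes~\cite{KC82}, particular covering problems~\cite{Kim15,BHLW20}, and complement-free valuations under a budget~\cite{BGGST22}. For submodular valuations, Deng et al.~\cite{DKM24} give a prior-free descending auction with welfare at least $\max_T\big(v(T)/2-\sum_{i\in T}c_i\big)$. Nguyen and Sandholm~\cite{NS14} optimize the prices of a descending clock using cost distributions, and Livanos and Mehta~\cite{LM22} study posted prices for buying a single item. We are not aware of an earlier sublinear approximation for general valuations or general covering constraints. Comparing a simple auction with the optimum of a slightly weaker market is an idea of Bulow and Klemperer~\cite{BK96}, and duplicating each bidder follows Hartline and Roughgarden~\cite{HR09}.

Our analysis borrows from work on steering a random process. Rubinstein~\cite{Rub16} guides an online algorithm by the conditional probability that a good solution remains. Etesami, Mahloujifar, and Mahmoody~\cite{EMM20} move a random point into a target set by changing the coordinates whose multiplicative influence is large. The case distinction in Lemma~\ref{lem:step} is in this spirit. An auction, however, cannot change a cost, and it loses every seller who fails a test. The perturbed distributions $F_i^{1+\eps}$ and the factor $\alpha$ are what pay for these losses.

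\section{Preliminaries}

A buyer faces a set $N$ of $n\ge2$ sellers and has a monotone valuation $v:2^N\to\mathbb{R}$ with $v(\emptyset)=0$. Seller $i$ has a private cost $c_i\ge0$. The seller's utility is $p_i-c_i$ if they sell at price $p_i$, and zero if they do not sell. For a vector $x$ we write $x(T)=\sum_{i\in T}x_i$. Unless stated otherwise, the costs are independent, and $c_i$ has a distribution function $F_i$ with finite support. None of our bounds depends on the sizes or the ranges of the supports.

\paragraph{Welfare and social cost.}
The welfare of a set of winners $W$ is $v(W)-c(W)$. Its \emph{shortfall} is $h(W)=v(N)-v(W)\ge0$, and its \emph{social cost} is $h(W)+c(W)$, in analogy with the cost-sharing literature~\cite{RS09}. Welfare and social cost add up to $v(N)$, so they have the same optimal sets. An auction is a $\rho$-approximation if its expected social cost is at most $\rho\cdot\OPT$, where
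\[
\OPT=\E\big[\min_{T\subseteq N}\big(h(T)+c(T)\big)\big].
\]
A requirement to buy a set from an upward-closed family is a special case: give the feasible sets a large common value and all other sets value zero. Since there are finitely many cost profiles, an auction with a bounded ratio always buys a feasible set once that value is large enough.

\paragraph{Descending clock auctions.}
All sellers start out \emph{active}, at prices that are at least their highest possible costs. In each round the auction offers a lower price to some active seller, based on the history so far. The seller either accepts or drops out for good. At the end the auction chooses the winners among the active sellers and pays each of them the last price that they accepted. Accepting exactly the prices that cover one's cost is an obviously dominant strategy~\cite{Li17,MS20}, since it never yields negative utility and dropping out yields zero. We assume that the sellers follow it.

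Given any history, the costs remain independent, and the cost of an active seller with price $p_i$ follows $F_i$ conditioned on $c_i\le p_i$. We write
\[
\mu_i=\E[c_i\mid c_i\le p_i].
\]
Our lower bounds use costs in $\{0,1\}$. There, only an offer in $[0,1)$ is informative, and we call the first such offer to a seller a \emph{test}. A test reveals the seller's cost and removes the seller if the cost is $1$. A randomized auction is a distribution over deterministic ones, so for a fixed prior it suffices to prove lower bounds for deterministic auctions.

\section{Auctions with an Uninformed Buyer}

We begin with two observations that explain our model. The auctions of~\cite{GMP25} can lose a linear factor once costs are private, and so can every clock auction that has no prior.

\subsection{Buying Chopsticks with Private Costs}\label{sec:chopsticks}

Consider a larger version of the chopsticks of~\cite{GMP25}: a set of $n\ge 3$ pieces that is worth $n/4$ when complete and nothing otherwise. Each piece has its own seller, whose cost is $1$ with probability $2/n$ and $0$ otherwise. Buying everything shows that $\OPT\le2$.

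Take any Bayes--Nash equilibrium of any mechanism that gives nonnegative expected utility to the buyer and to each type of each seller. This includes both auctions of~\cite{GMP25}. Let $X$ be the event that all pieces are bought, and let $H=c(N)$. A seller $i$ with cost $1$ must be paid at least $\Pr[X\mid c_i=1]$ in expectation. So must a seller with cost $0$, who could imitate that type. The expected total payment is therefore at least $\frac n2\E[H\mathbf 1_X]$, and it is at most $\frac n4\Pr[X]$. Hence $\Pr[X,\,H\ge1]\le\frac12\Pr[X]$, so
\[
\Pr[X]\le2\Pr[H=0]\le2e^{-2}<1/3,
\]
and the expected social cost is at least $n/6$.

This is the holdout phenomenon of Mailath and Postlewaite~\cite{MP90}. It shows that any mechanism with a sublinear ratio, whatever its format, must sometimes pay more than the purchase is worth. We allow this when the goal is efficiency, as the VCG mechanism does. Section~\ref{sec:cost} treats a buyer who cares about payments.

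\subsection{Efficiency of Prior-Free Clock Auctions}

\begin{theorem}\label{thm:priorfree}
For integer costs with a known upper bound, there is a deterministic clock auction whose social cost is at most $n+1$ times the optimum on every cost profile. On the other hand, there are a valuation and a correlated prior on $\{0,1\}^n$ for which every clock auction has ratio $\Omega(n)$.
\end{theorem}

\begin{proof}
The upper bound is a standard reverse greedy rule. Let $A$ be the current active set, and let $\theta$ run down from the known bound to $1$. At level $\theta$, visit each active seller $i$ whose price is not yet frozen. Offer $\theta-1$ if $h(A\setminus\{i\})\le\theta$, and otherwise freeze the price at $\theta$. At the end, buy from all active sellers.

Let $O$ be an optimal set, with social cost $\omega$. Suppose that $i$ is frozen at level $\theta$. If $i\in O$, then $c_i\le\omega$. Otherwise $O$ either contains an earlier dropout or is contained in $A\setminus\{i\}$, and in both cases $c_i\le\theta\le\omega$. Winners who were never frozen have cost zero, so the winners cost at most $n\omega$ in total. If $O$ is contained in the final set $A$, then $h(A)\le\omega$. Otherwise $h(A)\le\theta\le\omega$, where $\theta$ is the level of the last dropout.

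For the lower bound, let $m=\lceil e^{n/100}\rceil$ and $t=\lfloor n/200\rfloor$. Choose profiles $x^1,\dots,x^m\in\{0,1\}^n$ and sellers $k_1,\dots,k_m\in N$ independently and uniformly, and let $Z_j=\{i:x^j_i=0\}$. For large $n$, the following two properties hold with high probability.
\begin{itemize}
\item For all $j\ne j'$ we have $|Z_{j'}\setminus Z_j|\ge n/8$. By Hoeffding's inequality, each pair fails with probability at most $e^{-n/32}$.
\item For every decision tree that reads $t$ distinct coordinates, there are at least $mt/(4n)$ indices $j$ such that the tree, run on $x^j$, reads coordinate $k_j$ and finds a $1$. For a fixed tree these events are independent and have probability $t/(2n)$, so the tree fails with probability $e^{-\Omega(m)}$. There are at most $n^{2^t}=e^{o(m)}$ trees.
\end{itemize}
Fix such a choice. Let $v(S)=n/8$ if $S$ contains some $Z_j\cup\{k_j\}$, and $v(S)=0$ otherwise. Let the prior be uniform over $x^1,\dots,x^m$. Then $\OPT\le1$.

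On profile $x^j$, a set with social cost below $n/8$ must contain $Z_j\cup\{k_j\}$ and cannot contain any other $Z_{j'}$. A deterministic auction has at most $2^t$ runs that stop before making $t$ tests, and each of them achieves social cost below $n/8$ on at most one profile. Apply the second property to the tree formed by the first $t$ tests, extending the short runs arbitrarily. On each profile $x^j$ that it supplies, the auction either stops early or loses $k_j$. The social cost is therefore at least $n/8$ with probability at least $t/(4n)-2^t/m=\Omega(1)$.
\end{proof}

By averaging over the prior, the lower bound also applies to randomized prior-free auctions.

\section{Descending Auctions with a Buyer's BAFO}

We now return to independent costs. Fix $\eps\in(0,1]$, and throughout this section let
\[
\alpha=\alpha(\eps)=1+\frac3\eps\ln\frac5\eps .
\]

\paragraph{States and moves.}
Each price starts at the largest point in the support of the seller's cost. The active sellers are divided into a set $L$ of \emph{live} sellers, initially $N$, and a set $R$ of \emph{frozen} sellers. The auction has two moves for a live seller. It can \emph{freeze} the seller, which makes the current price the buyer's final offer but is not a promise to buy. It can also \emph{lower} the price to the next point of the support, or to $-1$ if there is none. A seller who rejects the lower price has a cost equal to the previous one. A \emph{state} consists of $L$, $R$, and the prices.

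To choose between the two moves, the auction consults an imaginary planner. The planner sees the costs of the live sellers, but faces costs that are less favorable than the true ones.

\begin{definition}
In a given state, the \emph{shadow costs} $(\hat c_i)_{i\in L}$ are independent, with
\[
\Pr[\hat c_i\le x]=\big(F_i(x)/F_i(p_i)\big)^{1+\eps}\qquad\text{for }x\le p_i.
\]
For $\lambda>0$, the \emph{potential} of the state is
\[
\Phi_\lambda=\lambda\ln\E\big[e^{M/\lambda}\big],\qquad\text{where}\quad
M=\max_{T\subseteq L\cup R}\big(v(T)-\mu(T\cap R)-\alpha\,\hat c(T\cap L)\big).
\]
\end{definition}

By the power mean inequality and Jensen's inequality,
\begin{equation}\label{eq:mono}
\Phi_{\lambda'}\ge\Phi_\lambda\ge\E[M]\qquad\text{whenever }0<\lambda'\le\lambda .
\end{equation}

\paragraph{The Buyer-BAFO auction.}
While some live seller has a positive price, the auction picks a live seller with the highest price, say $\theta$, and sets $\lambda=3\theta/\eps$. It then freezes that seller or lowers their price, whichever gives the larger expected value of $\Phi_\lambda$ in the next state. This expectation is over the seller's true response. When no live seller has a positive price, the auction buys from a set $T$ of active sellers that maximizes $v(T)-\mu(T)$.

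\subsection{Efficiency of the Buyer-BAFO Auction}

\begin{theorem}\label{thm:main}
For every valuation and all independent costs, the winners $W$ of the Buyer-BAFO auction satisfy
\begin{equation}\label{eq:main}
\E[v(W)-c(W)]\;\ge\;\E\big[\max_{T\subseteq N}\big(v(T)-\alpha\,\hat c(T)\big)\big],
\end{equation}
where the $\hat c_i$ are independent with distribution functions $F_i^{1+\eps}$.
\end{theorem}

The key step is that one of the two moves is always harmless. If the seller matters a great deal to the planner, then freezing helps, because it removes the factor $\alpha$ from that seller's cost. If the seller matters little and freezing does not help, then lowering does, because the true cost is more likely to pass than the shadow cost.

\begin{lemma}\label{lem:step}
Let $i$ be a live seller with price $\theta>0$, and let $\lambda=3\theta/\eps$. Then freezing $i$ or lowering $i$'s price leads to a state whose expected potential $\Phi_\lambda$ is at least the current one.
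\end{lemma}

\begin{proof}
Let $M_{\rm out}$ be the maximum in the definition of $M$ restricted to sets without $i$. Let $M_{\rm in}$ be the maximum over sets that contain $i$, with the term $\alpha\hat c_i$ omitted. Neither depends on $\hat c_i$. Put $A=e^{M_{\rm in}/\lambda}$ and $B=e^{M_{\rm out}/\lambda}$, and for $t\ge0$ define
\[
y(t)=\frac{\E\big[(Ae^{-t/\lambda}-B)^+\big]}{\E[B]},
\qquad\text{so that}\qquad
\E\big[\max(Ae^{-t/\lambda},B)\big]=\E[B]\,(1+y(t)).
\]
Comparing the expressions inside the expectations pointwise gives, for all $s,t\ge0$,
\begin{equation}\label{eq:y}
y(t+s)\le e^{-s/\lambda}\,y(t)
\qquad\text{and}\qquad
1+y(t)\ge e^{-t/\lambda}\,(1+y(0)).
\end{equation}

Let $q=\Pr[c_i<\theta\mid c_i\le\theta]$ be the probability that $i$ accepts a lower price, so $\Pr[\hat c_i<\theta]=q^{1+\eps}$. Define
\[
Y=\E[y(\alpha\hat c_i)],\qquad u=y(\mu_i),\qquad \bar y=\E[y(\alpha\hat c_i)\mid\hat c_i<\theta],
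\]
with $\bar y=0$ if $q=0$. Measure potentials relative to $\lambda\ln\E[B]$, which is the potential after $i$ drops out. The current potential is then $\lambda\ln(1+Y)$, and the potential after freezing is $\lambda\ln(1+u)$. If $i$ accepts a lower price, the new shadow cost is distributed as $\hat c_i$ conditioned on $\hat c_i<\theta$, so the expected potential after lowering is $q\lambda\ln(1+\bar y)$. We must show that
\[
u\ge Y\qquad\text{or}\qquad(1+\bar y)^q\ge1+Y.
\]
Note that $e^{-(\alpha-1)\theta/\lambda}=\eps/5$ by the choice of $\alpha$. We distinguish two cases according to $b=y(0)$.

\begin{itemize}
\item \textbf{Case 1: $b\ge\eps$.}
Here $(1+b)\eps\le2b$, so the second inequality in~\eqref{eq:y} gives
\[
u\;\ge\;(1+b)\Big(1-\frac{\mu_i}{\lambda}\Big)-1\;=\;b-\frac{(1+b)\eps\mu_i}{3\theta}\;\ge\;b\Big(1-\frac{2\mu_i}{3\theta}\Big).
\]
Since $e^{-\alpha\theta/\lambda}\le1/5$, convexity gives $e^{-\alpha x/\lambda}\le1-\frac{4x}{5\theta}$ for $x\in[0,\theta]$. Also $\E[\hat c_i]\ge\mu_i$, because the shadow cost stochastically dominates the true cost. By the first inequality in~\eqref{eq:y},
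\[
Y\;\le\;b\,\E\big[e^{-\alpha\hat c_i/\lambda}\big]\;\le\;b\Big(1-\frac{4\mu_i}{5\theta}\Big)\;\le\;u .
\]

\item \textbf{Case 2: $b<\eps$.}
We may assume that $u<Y$. Since $\mu_i\le\theta$, the first inequality in~\eqref{eq:y} gives $y(\alpha\theta)\le\eps u/5$. Hence
\begin{equation}\label{eq:Y}
u\;<\;Y\;\le\;q^{1+\eps}\,\bar y+(1-q^{1+\eps})\,\frac{\eps u}{5}.
\end{equation}
In particular $u\le q\bar y+u/5$, that is, $u\le\frac54q\bar y$. We have $q^{\eps}\le1-\eps(1-q)$ by concavity, and $1-q^{1+\eps}\le1-q^2\le2(1-q)$. Substituting these three bounds into~\eqref{eq:Y}, and then using $\bar y\le b<\eps$, we get
\[
Y\;\le\;q\bar y-\eps q(1-q)\bar y+\frac\eps2q(1-q)\bar y
\;\le\;q\bar y-\frac12q(1-q)\bar y^{\,2}
\;\le\;(1+\bar y)^q-1.
\]
The last step is Taylor's theorem, as the second derivative of $(1+x)^q$ is at least $-q(1-q)$ for $x\ge0$.\qedhere
\end{itemize}
\end{proof}

\begin{lemma}\label{lem:potential}
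Start the Buyer-BAFO auction from any state in which all live prices are at most $\theta$, where $\theta>0$. Its expected welfare is at least the potential $\Phi_{3\theta/\eps}$ of that state.
\end{lemma}

\begin{proof}
We use backward induction over the finitely many states. If no live seller has a positive price, then all live sellers have cost and shadow cost zero. In that case $M$ is the constant $\max_{T\subseteq L\cup R}(v(T)-\mu(T))$, which equals both the potential and the expected welfare.

Otherwise let $\theta'\in(0,\theta]$ be the highest live price. After the next move all live prices are still at most $\theta'$, so by induction the expected welfare is at least the expected value of $\Phi_{3\theta'/\eps}$ in the next state. By Lemma~\ref{lem:step} this is at least the current value of $\Phi_{3\theta'/\eps}$, which is at least $\Phi_{3\theta/\eps}$ by~\eqref{eq:mono}.
\end{proof}

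\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Lemma~\ref{lem:potential} and~\eqref{eq:mono} to the initial state, in which $\E[M]$ is the right-hand side of~\eqref{eq:main}.
\end{proof}

\begin{remark}
The proof uses no property of $v$, not even monotonicity. We may therefore subtract the smallest possible cost $a_i$ from each $c_i$, subtract $a(T)$ from $v(T)$, and run the auction on what remains. This replaces $\alpha\hat c_i$ in~\eqref{eq:main} by $a_i+\alpha(\hat c_i-a_i)$. Only the uncertain part of a cost is inflated, and the loss vanishes together with the uncertainty.
\end{remark}

\subsection{Spread Costs and Additional Competition}

For many distributions, the perturbation in Theorem~\ref{thm:main} can be absorbed into the multiplier.

\begin{definition}
For $K\ge1$, a distribution $F$ is \emph{$K$-spread} if $F(Kx)\ge 2F(x)/(1+F(x))$ for all $x\ge0$. In words, multiplying a price by $K$ at least doubles the odds that it is accepted.
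\end{definition}

A distribution on the positive integers whose hazard rate $\Pr[c=k\mid c\ge k]$ is nondecreasing satisfies $\Pr[c>2k]\le\Pr[c>k]^2$ for every integer $k\ge0$. It is therefore $2$-spread, because $1-(1-g)^2\ge2g/(1+g)$ for $g\in[0,1]$. This covers the uniform distribution on any interval of positive integers.

\begin{theorem}\label{thm:spread}
If every $F_i$ is $K$-spread, then the Buyer-BAFO auction with $\eps=1/(6\ln n)$ is an $O(K\log n\log\log n)$-approximation. For arbitrary $F_i$, suppose that each seller is joined by a competitor who offers the same good at an independent cost drawn from $F_i$. Then a clock auction has expected social cost $O(\log n\log\log n)\cdot\OPT$, where $\OPT$ refers to the original market.
\end{theorem}

\begin{proof}
We first prove a statement that covers both parts. Let the costs $c_i$ of the benchmark follow $F_i$, and run the auction with $\eps=1/(6\ln n)$ on sellers whose distributions $\tilde F_i$ satisfy $\tilde F_i(Kx)\ge2F_i(x)/(1+F_i(x))$ for all $x\ge0$. We claim that its expected social cost is at most
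\begin{equation}\label{eq:spread}
\frac n{n-1}\,\E\big[\min_T\big(h(T)+K\alpha\,c(T)\big)\big].
\end{equation}

For $g\in[n^{-2},1]$, convexity gives $\ln(1/g)\le\frac{2\ln n}{1-n^{-2}}(1-g)\le3(1-g)\ln n$. Thus
\[
\eps\ln\frac1g\;\le\;\frac{1-g}2\;\le\;\ln\frac2{1+g},
\]
which implies $(2g/(1+g))^{1+\eps}\ge g$. Consequently $\tilde F_i(Kx)^{1+\eps}\ge F_i(x)$ whenever $F_i(x)\ge n^{-2}$.

Let the $U_i$ be independent and uniform on $(0,1)$. Let $\hat c_i$ be the $U_i$-quantile of $\tilde F_i^{1+\eps}$, and let $c_i'$ be the $\big(n^{-2}+(1-n^{-2})U_i\big)$-quantile of $F_i$. Then $F_i(c_i')\ge\max(U_i,n^{-2})$, so $\hat c_i\le Kc_i'$. By Theorem~\ref{thm:main}, the expected social cost is at most $\E[\min_T(h(T)+K\alpha\,c'(T))]$. If $c$ is also generated from uniform quantiles, then $c'$ is distributed as $c$ conditioned on all quantiles exceeding $n^{-2}$. This event has probability at least $1-1/n$, and the minimum is nonnegative, so~\eqref{eq:spread} follows.

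Since $\alpha=O(\log n\log\log n)$, taking $\tilde F_i=F_i$ proves the first part. For the second, treat each pair of competitors as a single seller whose cost is the smaller of the two. Every offer goes to each active member of the pair, and the pair drops out when both members have. Then $\tilde F_i=1-(1-F_i)^2$, so~\eqref{eq:spread} holds with $K=1$. If both members of a winning pair are active at the end, lower their prices alternately until one drops out. The survivor has the smaller cost.
\end{proof}

\subsection{Arbitrary Independent Costs}

\begin{theorem}\label{thm:sqrt}
For every valuation and all independent costs, there is a deterministic descending clock auction that is an $O(\sqrt{n\log n})$-approximation. More precisely, with $\eps=\sqrt{(\ln n)/n}$ and $\alpha=\alpha(\eps)$, its expected social cost is at most $144\,\E[\min_T(h(T)+\alpha\,c(T))]$.
\end{theorem}

Fix this $\eps$ for the rest of the subsection. It is small enough that an event which is likely under the true costs cannot be too unlikely under the shadow costs.

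\begin{lemma}\label{lem:endgame}
Consider a state in which all live prices are at most $\theta$, where $\theta>0$. Suppose that, with conditional probability at least $1/4$, some set $T$ of active sellers has $h(T)+\alpha\,c(T\cap L)\le\alpha\theta$. Then the Buyer-BAFO auction started from this state has expected social cost at most $\mu(R)+9\alpha\theta$.
\end{lemma}

\begin{proof}
Generate the costs of the live sellers from uniform quantiles of their conditional distributions. The hypothesis describes a set $Q\subseteq(0,1)^L$ of volume at least $1/4$. The shadow costs are obtained by drawing the quantiles from the density $f(u)=\prod_{i\in L}(1+\eps)u_i^\eps$ instead. Let $\pi=\int_Qf$. By the Cauchy--Schwarz inequality,
\[
\frac1{16}\;\le\;\Big(\int_Q1\Big)^2\;\le\;\pi\int_{(0,1)^L}\frac1f\;=\;\pi\,(1-\eps^2)^{-|L|}.
\]
Since $\eps^2\le1/2$ and $\eps\le n^{-1/4}$, it follows that
\[
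\ln(1/\pi)\le\ln16+2n\eps^2=\ln16+2\ln n\le8\ln(5/\eps).
\]
With probability at least $\pi$ we have $M\ge v(N)-\mu(R)-\alpha\theta$. Thus, for $\lambda=3\theta/\eps$,
\[
\Phi_\lambda\;\ge\;v(N)-\mu(R)-\alpha\theta-\lambda\ln(1/\pi)\;\ge\;v(N)-\mu(R)-9\alpha\theta ,
\]
and Lemma~\ref{lem:potential} completes the proof.
\end{proof}

It remains to bring the prices down to the right scale while preserving the hypothesis of the lemma.

\begin{proof}[Proof of Theorem~\ref{thm:sqrt}]
We precede the Buyer-BAFO auction with an opening phase that uses the same two moves. Define the random variable
\[
G_R=\min_{T\subseteq N}\big(h(T)+\alpha\,c(T\setminus R)\big),
\]
in which frozen sellers are free and dropouts may still be used. Let $G_R^{-i}$ be the same minimum over sets without $i$. All probabilities below are conditional on the current history. The phase keeps a level $\theta$, initially larger than $v(N)$ and than all possible costs. It repeatedly executes the first applicable rule:
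\begin{enumerate}
\item If $\Pr[G_R\ge\alpha\theta/4]\ge1/4$, end the phase.
\item If no live seller has a positive price, end the phase.
\item If no live seller has price $\theta$, replace $\theta$ by the larger of $\theta/4$ and the highest live price.
\item Take a live seller $i$ with price $\theta$. If $\Pr[G_R^{-i}<\alpha\theta]\ge1/4$, lower $i$'s price. Otherwise freeze $i$.
\end{enumerate}
The phase terminates, because Rule~4 applies finitely often and Rule~3 applies finitely often in a row.

\textbf{Invariants.}
All live prices are always at most $\theta$, and the cost of each dropout is known and is at least $\theta$. Moreover,
\begin{equation}\label{eq:inv}
\Pr[G_R<\alpha\theta]\ge1/4.
\end{equation}
This holds initially because $G_\emptyset\le v(N)$. Rule~3 preserves it because Rule~1 did not apply. Freezing preserves it because it can only decrease $G_R$. Lowering preserves it after either response, because $G_R\le G_R^{-i}$ and $G_R^{-i}$ is independent of $c_i$. Note that whenever $G_R<\alpha\theta$, a minimizing set contains no dropout.

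\textbf{Paying for the frozen sellers.}
We claim that $\Psi=\mu(R)+\E[G_R\mid\text{history}]$ is a supermartingale during the phase. Lowering a price leaves its expectation unchanged. Suppose that $i$ is frozen, and consider the event
\[
G_R^{-i}\ge\alpha\theta\quad\text{and}\quad G_{R\cup\{i\}}<\alpha\theta/4.
\]
The first condition has probability above $3/4$ by Rule~4. So does the second, because Rule~1 did not apply and $G_{R\cup\{i\}}\le G_R$. The event therefore has probability at least $1/2$, and it is independent of $c_i$. We always have $G_R\ge\min(G_R^{-i},\,G_{R\cup\{i\}}+\alpha c_i)$, so on this event
\[
G_R-G_{R\cup\{i\}}\;\ge\;\min(3\alpha\theta/4,\,\alpha c_i)\;\ge\;3\alpha c_i/4 .
\]
Off the event the difference is nonnegative. Freezing thus decreases the second term of $\Psi$ by at least $3\alpha\mu_i/8\ge\mu_i$, while it increases the first term by $\mu_i$. This proves the claim.

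\textbf{The end of the phase.}
If the phase ends by Rule~1, then $\E[G_R\mid\text{history}]\ge\alpha\theta/16$. By~\eqref{eq:inv}, Lemma~\ref{lem:endgame} applies, and the conditional expected social cost is at most $\mu(R)+9\alpha\theta\le144\Psi$. If the phase ends by Rule~2, then all costs outside $R$ are known, so $G_R$ is known. By~\eqref{eq:inv} it is below $\alpha\theta$, so a minimizing set $T$ is active. The conditional expected social cost is then at most $h(T)+\mu(R)\le\Psi$. Taking expectations, the expected social cost is at most $144$ times the initial value of $\Psi$, which is $\E[G_\emptyset]$. Finally, $\E[G_\emptyset]\le\alpha\cdot\OPT$ and $\alpha=O(\sqrt{n\log n})$.
\end{proof}

\subsection{A Nearly Matching Lower Bound}

In the next instance, every valuable purchase needs a small ``key'' of specific sellers. Which key is useful depends on the costs of the whole market. By the time an auction has tested enough sellers to tell, it has destroyed almost all of the keys.

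\begin{theorem}\label{thm:lower}
For every large $n$ there is a monotone valuation such that, when the costs are independent and uniform on $\{0,1\}$, every descending clock auction has ratio $\Omega(\sqrt{n/\log n})$. Moreover, for some $\eps=\Theta(\sqrt{(\log n)/n})$, a clock auction can satisfy~\eqref{eq:main} on this instance only with a multiplier $\alpha=\Omega(1/\eps)$.
\end{theorem}

\begin{proof}
By setting aside $O(\log n)$ sellers as worthless, we may assume that $n=2bs$ for integers $b$ and $s$ with $288\ln n\le b=O(\log n)$. Put
\[
d=\frac{\sqrt{nb}}{24},\qquad r=1000(b+1),\qquad t=\Big\lfloor\frac n{288}\Big\rfloor,
\]
and note that $2d^2/n=b/288\ge\ln n$.

\textbf{The instance.}
Divide the sellers into $b$ pairs of blocks, each block of size $s$. An \emph{address} $j\in\{1,2\}^b$ selects one block from each pair. Let $A_j$ be the union of the selected blocks, so $|A_j|=n/2$. We give each address a \emph{key} $K_j$ of at most $r$ sellers, in such a way that
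\begin{equation}\label{eq:keys}
\text{every set of at least $n/1000$ sellers is disjoint from $K_j$ for fewer than $n$ addresses $j$.}
\end{equation}
Such keys exist. If each key consists of $r$ independent uniform samples from $N$, a union bound over the set and over $n$ addresses shows that~\eqref{eq:keys} fails with probability at most $2^n\,2^{bn}\,e^{-rn/1000}<1$. Let $v(S)=d$ if there is an address $j$ with
\[
K_j\subseteq S\qquad\text{and}\qquad|S\cap A_j|\ge n/4+3d,
\]
and let $v(S)=0$ otherwise. For large $n$ we have $v(N)=d$.

\textbf{The optimum.}
Let $X_j$ be the number of sellers in $A_j$ with cost zero, and let $X=\max_jX_j$. The maximum selects the better block from each pair. The difference between the numbers of zeros in two blocks is half a sum of $2s$ independent random signs. The expected absolute value of a sum of $k$ such signs is at least $\sqrt{k/2}$~\cite{Sza76}, so
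\[
\E[X]\;\ge\;\frac n4+\frac{b\sqrt s}4\;=\;\frac n4+\frac{\sqrt{nb}}{4\sqrt2}\;\ge\;\frac n4+4d .
\]
Changing one cost changes $X$ by at most one. By McDiarmid's inequality, $X\ge n/4+3d$ except with probability at most $e^{-2d^2/n}\le1/n$. In that case the zero-cost sellers of the best $A_j$, together with $K_j$, have value $d$ and cost at most $r$. Hence $\OPT\le r+d/n=O(\log n)$.

\textbf{Every clock auction has expected welfare $o(d)$.}
Suppose first that a run ends after fewer than $t$ tests. Any set of positive value contains at least $n/4-t$ untested sellers, so its conditional expected cost exceeds $d$. Such runs contribute nothing positive to the expected welfare. For the analysis, extend them by arbitrary further tests, so that every run has a $t$-th test.

Write $X_j=n/4+\sum_{i\in A_j}(1/2-c_i)$. Each of the following holds with probability $1-o(1)$.
\begin{itemize}
\item At least $n/1000$ of the first $t$ tests find cost $1$, since their outcomes are independent fair coins. By~\eqref{eq:keys}, fewer than $n$ addresses then have keys that avoid these sellers. Call these addresses \emph{surviving}.
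\item For every address $j$, the first $t$ tested sellers contribute less than $d$ to the sum in $X_j$. For a fixed $j$ this contribution is a martingale with $t$ increments of size at most $1/2$. By Azuma's inequality it reaches $d$ with probability at most $e^{-2d^2/t}\le e^{-b}$, and there are $2^b$ addresses.
\item For every surviving address $j$, the remaining sellers contribute less than $d$. Given the first $t$ tests, their costs are independent and uniform. By Hoeffding's inequality, each surviving address fails with probability at most $e^{-4d^2/n}\le n^{-2}$.
\end{itemize}
When all three hold, every surviving address has $X_j<n/4+2d$. If the auction really made $t$ tests, every active set of positive value uses a surviving address, so it costs more than $d$ and the welfare is at most zero. Since the welfare never exceeds $d$, its expectation is at most $o(d)$. The expected social cost is thus at least $(1-o(1))d$, and the ratio is $\Omega(d/\log n)=\Omega(\sqrt{n/\log n})$.

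\textbf{The multiplier.}
Let $\eps=d/n$. A shadow cost equals $1$ with probability $1-2^{-1-\eps}\le1/2+\eps/2$, so we can couple $\hat c$ and $c$ to differ in at most $d/2$ coordinates in expectation. Under the shadow costs we therefore have $\E[X]\ge n/4+7d/2$, and McDiarmid's inequality gives $X\ge n/4+3d$ except with probability at most $n^{-1/4}$. The right-hand side of~\eqref{eq:main} is then at least $(1-o(1))d-\alpha r$, while the left-hand side is at most $o(d)$. This forces $\alpha=\Omega(d/r)=\Omega(\sqrt{n/b})=\Omega(1/\eps)$.
\end{proof}

\section{The Cost of Buyer-BAFO Auctions}\label{sec:cost}

We finally turn to what the buyer pays. The buyer's utility is $v(W)-p(W)$, and we call $h(W)+p(W)$ the buyer's \emph{outlay}. If the buyer must acquire a feasible set, the outlay is the total payment.

Let $\Gamma_i$ be the lower convex envelope of the origin and the points $(F_i(x),\,xF_i(x))$, for $x$ in the support of $F_i$. The \emph{ironed virtual cost} $\varphi_i(x)$ is the slope of $\Gamma_i$ immediately to the left of $F_i(x)$. It is nonnegative and nondecreasing in $x$. We use the procurement form of Myerson's theorem~\cite{Mye81} (see~\cite{Elk07} for finite supports): the largest expected utility of the buyer over all Bayesian incentive compatible, interim individually rational mechanisms is
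\[
\E\Big[\max_T\Big(v(T)-\sum_{i\in T}\varphi_i(c_i)\Big)\Big].
\]
Equivalently, the smallest expected outlay equals $\OPT$ computed with virtual costs in place of costs.

\begin{theorem}\label{thm:cost}
For every valuation and all independent costs, each of the following is achieved by a deterministic descending clock auction in which the buyer's utility is never negative:
\begin{enumerate}
\item[(a)] for any $\eps\in(0,1]$, expected utility at least $\E\big[\max_T\big(v(T)-\alpha(\eps)\sum_{i\in T}\varphi_i(\hat c_i)\big)\big]$, where the $\hat c_i$ are independent with distribution functions $F_i^{1+\eps}$;
\item[(b)] expected outlay within a factor $O(\sqrt{n\log n})$ of the smallest possible;
\item[(c)] expected outlay within a factor $O(K\log n\log\log n)$ of the smallest possible, if the distributions of the virtual costs are $K$-spread.
\end{enumerate}
No clock auction can improve the factor in (b) to $o(\sqrt{n/\log n})$.
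\end{theorem}

\begin{proof}
Run the auctions of Theorems~\ref{thm:main}, \ref{thm:sqrt}, and~\ref{thm:spread} on the independent random variables $\varphi_i(c_i)$. To offer a virtual price $z$ from the support of $\varphi_i(c_i)$, offer the largest support point $x$ of $F_i$ with $\varphi_i(x)=z$. The seller accepts exactly when $\varphi_i(c_i)\le z$, as required. By the choice of $x$, the point $(F_i(x),xF_i(x))$ is a vertex of the envelope, so
\[
\E[\varphi_i(c_i)\mid c_i\le x]=\frac{\Gamma_i(F_i(x))}{F_i(x)}=x .
\]
The conditional expected virtual cost of each active seller thus equals that seller's actual price. Hence the expected virtual welfare is the buyer's expected utility, and the expected virtual social cost is the expected outlay. Since $\varphi_i$ is nondecreasing, the shadow version of $\varphi_i(c_i)$ is distributed as $\varphi_i(\hat c_i)$. The three theorems now give (a), (b), and (c). Each auction ends by maximizing $v(T)-p(T)$ over sets of active sellers, including the empty set, so the buyer's utility is nonnegative.

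In the instance of Theorem~\ref{thm:lower} we have $\varphi_i(c_i)=2c_i$, so the smallest expected outlay is at most $2\,\OPT$. The outlay of a clock auction is at least its social cost, which proves the last claim.
\end{proof}

\begin{remark}
If $c_i$ is uniform on $\{1,\dots,m_i\}$, then $\varphi_i(c_i)=2c_i-1$ lies between $c_i$ and $2c_i$, and is therefore $4$-spread. For such costs, part (c) gives a factor of $O(\log n\log\log n)$ for every pattern of substitutes and complements.
\end{remark}

\section{Conclusion and Future Directions}

Descending auctions can handle arbitrary complements even when the sellers know nothing about each other, as long as the costs are independent and the buyer knows their distributions. The worst-case ratio is about $\sqrt n$, but it arises only on fragile instances. One competitor per seller makes it nearly logarithmic, and a fixed small perturbation of the benchmark's distributions makes it constant.

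Several questions remain. Theorems~\ref{thm:sqrt} and~\ref{thm:lower} differ by a factor of $\log n$, and we do not know the best ratio under monotone hazard rates. Our potential is an expectation over exponentially many cost profiles, so it would be valuable to match its guarantees in polynomial time using samples and a demand oracle. Finally, the auctions of~\cite{GMP25} rely only on what the sellers know about each other, and ours rely only on what the buyer knows. Can a single auction let both sides make final offers, and benefit from whichever side is better informed?

\end{document}
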